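\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathrm d}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
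\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integrability of operators of Adler type]{An integrability criterion for pseudodifferential operators of Adler type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Sole, Kac and Valeri showed that the fractional powers of a matrix pseudodifferential operator $A$ of Adler type give commuting Hamiltonian Lax equations. Whether infinitely many of them are linearly independent had to be checked case by case. We replace the fractional powers by the centralizer of $A$, and we give a necessary and sufficient condition for the resulting hierarchy to be infinite. Nothing is assumed about the order, the leading coefficient, the invertibility or the roots of $A$. For operators of positive order with invertible leading coefficient, the only exceptions to integrability are the first order differential operators with scalar leading coefficient, and for all the others we find every linear relation among the Lax equations.
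\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to decide which pseudodifferential operators of Adler type produce an integrable hierarchy of Hamiltonian PDE.

Let $\mc V$ be a Poisson vertex algebra (PVA), see \cite{BDSK09}. An $N\times N$ matrix pseudodifferential operator $A$ over $\mc V$ is of \emph{Adler type} \cite{DSKV15,DSKV16a} if the symbols of its entries satisfy
\begin{equation}\label{eq:adler}
\begin{split}
\{A_{ij}(\mu)_\lambda A_{hk}(\nu)\}
&=A_{hj}(\nu+\lambda+\partial)(\mu-\nu-\lambda-\partial)^{-1}(A_{ik})^*(\lambda-\mu)\\
&\quad-A_{hj}(\mu)(\mu-\nu-\lambda-\partial)^{-1}A_{ik}(\nu)\,,
\end{split}
\end{equation}
where negative powers are expanded for large $\mu$. It is of \emph{bi-Adler type} if $A+\epsilon$ satisfies \eqref{eq:adler} for a pencil $\{\cdot\,_\lambda\,\cdot\}_0+\epsilon\{\cdot\,_\lambda\,\cdot\}_1$. The identity comes from Adler's Poisson structure \cite{Adl79}.

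Extending the method of Gelfand and Dickey \cite{GD76}, De Sole, Kac and Valeri proved the following \cite[Thms.~5.1 and 6.4]{DSKV16a}. If $A$ is invertible and $B^k=A$, then the functionals $\tint\Res\tr B^n$ are in involution, and their Hamiltonian equations are multiples of the Lax equations
\begin{equation}\label{eq:lax}
\frac{dA}{dt}=[X_+,A]
\end{equation}
with $X=B^n$. In the bi-Adler case they obey the Lenard--Magri recursion.

This theorem does not by itself give integrability, for two reasons. First, $A$ may have no useful roots. Second, the functionals may span a finite dimensional space. That this does not happen is a hypothesis of the scheme of \cite[Sec.~6.3]{DSKV16a}, see also \cite[Rem.~5.5]{DSKV16a}. It has been verified for particular families, for instance for generic operators in \cite{DSKV15} and for Drinfeld--Sokolov hierarchies in \cite{DSKV13}. The scheme was later applied to classical $\mc W$-algebras \cite{DSKV16b}, and the involutivity theorem was extended to other identities \cite{DSKV18,DSKV22}. To our knowledge, no general criterion for linear independence was available.

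We treat both points, working over the algebraic closure $\K$ of the field of fractions of $\mc V$. In place of roots we use the centralizer of $A$. Theorem \ref{thm:ham} attaches Hamiltonian functionals in involution to its elements, and their equations have the form \eqref{eq:lax}. Our main result, Theorem \ref{thm:main}, says that \emph{for every operator $A$ of Adler type, infinitely many of these equations are linearly independent if and only if neither of the following holds:}
\begin{enumerate}[(D1)]
\item $A$ is conjugate to a triangular matrix whose diagonal entries are functions;
\item $A$ is rational, and the spectral problem $A\psi=z\psi$ can be written as
$$
\partial\psi=\big(\varphi(z)+U_0(z)\big)\psi\,,
$$
where $\varphi$ is a scalar rational function with constant poles, and $U_0$ is a polynomial block triangular matrix whose diagonal blocks do not depend on $z$.
\end{enumerate}
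Conditions (D1) and (D2), made precise in Definition \ref{def:deg}, do not involve the $\lambda$-bracket.

In two cases the answer is a short list. A scalar operator of Adler type fails to be integrable in this sense only if it is a function or a M\"obius transform of a first order differential operator (Corollary \ref{cor:scalar}). A matrix operator of positive order with invertible leading coefficient fails only if it is $a\partial+q$ with $a$ scalar. For every other such operator, the equations given by the positive powers of any root are linearly independent, apart from the obvious zero ones (Theorem \ref{thm:ell}). In this class, therefore, the hypothesis of \cite{DSKV16a} is settled completely.

The proof rests on a rigidity property. If \eqref{eq:lax} is trivial, then the differential operator $X_+$ commutes with $A$. We apply to this relation the Hamiltonian vector fields depending on an arbitrary function, and deduce that $X_+$ has a single eigenvalue $f(z)$ on the spectral problem. Thus an operator of Adler type cannot be of finite gap type in a non-trivial way.

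Several of our tools have classical sources. Wilson \cite{Wil79} used the whole centralizer of a matrix differential operator with diagonal leading coefficient; for multicomponent flows related to $\mc W$-algebras see \cite{CDKVL20}. The description of trivial flows by commuting differential operators underlies Mulase's work \cite{Mul84}. The passage from a Lax operator to a connection with a spectral parameter is due to Drinfeld and Sokolov \cite{DS85}, see also \cite{BZN11}. Lemma \ref{lem:tur} is Turrittin's decomposition \cite{Tur52}, Lemma \ref{lem:phase} is an analogue of the formal stationary phase principle \cite{GL04}, and the proof of Proposition \ref{prop:trace} borrows Tate's use of a projection onto a lattice \cite{Tat68}.

Section \ref{sec:2} fixes the notation. Section \ref{sec:3} develops the spectral theory of an arbitrary matrix pseudodifferential operator. The hierarchy is constructed in Section \ref{sec:4}, the rigidity property is proved in Section \ref{sec:5}, and the criterion in Section \ref{sec:6}. The explicit cases are in Section \ref{sec:7}. We do not treat the generalized Adler identity of \cite{DSKV18}.

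Throughout, $\mc V$ is a domain of characteristic $0$ on which $\partial\neq0$. The PVA structure extends uniquely to $\K$, and densities are taken in $\K$. Linear independence is understood over the field $\F$ of constants of $\K$, which is algebraically closed.

\section{Pseudodifferential operators, variations and connections}\label{sec:2}

\subsection{Matrix pseudodifferential operators}

Let $\D=\K((\partial^{-1}))$ and $\mc O=\K[[\partial^{-1}]]$. We write $X=X_++X_-$ for the decomposition into a differential operator and an operator of negative order, and $\Res X$ for the coefficient of $\partial^{-1}$. The centralizer in the skew field $\D$ of a non-constant element of $\K$ is $\K$.

A basis of a finite dimensional $\D$-vector space defines an order function on it. A set is \emph{bounded} if its orders are bounded above, and a sequence tends to $0$ if its orders tend to $-\infty$. These notions do not depend on the basis. An endomorphism is \emph{topologically nilpotent} if its powers tend to $0$.

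Fix $A\in\Mat_N\D$, and let $Z$ be its centralizer in $\Mat_N\D$. Let $V$ be the left $\D$-space of rows and $W$ the right $\D$-space of columns, of length $N$. Let $V_+$ and $W_+$ be the subspaces with differential entries. We make $V$ and $W$ into $\K[z]$-modules by $z\cdot v=vA$ and $z\cdot w=Aw$. We let $\partial$ act on $W$ by $w\mapsto-w\partial$, so that both are left $\K[\partial]$-modules.

\subsection{The Adler identity in operator form}

For a $\K[\partial]$-module $\mc Y$, the space $\mc Y((\partial^{-1}))$ is a $\D$-bimodule, and $\Tr=\tint\Res\tr$ is a cyclic trace with values in $\mc Y/\partial\mc Y$. A derivation $\K\to\mc Y$ commuting with $\partial$, applied to coefficients, obeys the Leibniz rule on operators. An example is $\dd:\K\to\Omega$, where $\Omega$ is the module of K\"ahler differentials of $\K$ over $\F$. For $G\in Z$ and invertible $g$ we have
\begin{equation}\label{eq:conj}
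\Tr\big(gGg^{-1}\,\dd(gAg^{-1})\big)=\Tr(G\,\dd A)\,,
\end{equation}
since $\Tr(G[g^{-1}\dd g,A])=0$.

Write $A=\sum_nA_n\partial^n$. For $Y=\sum_n\partial^{-n-1}Y_n\in\Mat_N\mc Y((\partial^{-1}))$ and $a\in\K$, put
$$
\delta_Y(a)=\sum_{n,i,j}\{{(A_n)_{ij}}\,{}_\partial\,a\}_\to(Y_n)_{ji}\,.
$$
The sum is finite, and the arrow means that $\lambda$ is replaced by $\partial$ acting on the right factor. The map $\delta_Y:\K\to\mc Y$ is a derivation commuting with $\partial$. If $A$ is of Adler type, then
\begin{equation}\label{eq:op}
\delta_YA=A(YA)_+-(AY)_+A\,.
\end{equation}
To see this, replace $\mu$ by $\mu+\lambda$ in \eqref{eq:adler}, let $\lambda$ act as $\partial$ on the symbol $Y_{ji}(\mu)$, take the residue in $\mu$, and sum over $i,j$. The two terms of \eqref{eq:adler} give the two terms of \eqref{eq:op}, exactly as in the proof of \cite[Thm.~5.1(b)]{DSKV16a}.

By sesquilinearity and the Leibniz rule, $f\,\dd g\mapsto\{g_\partial a\}_\to f$ is well defined on $\Omega/\partial\Omega$. So, for $\mc Y=\K$, the derivation $\delta_Y$ depends only on $\Tr(Y\dd A)$, and
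\begin{equation}\label{eq:grad}
\tint\dd h=\Tr(Y\dd A)\quad\Longrightarrow\quad\{\tint h,\,\cdot\,\}=\delta_Y\,.
\end{equation}

\subsection{Connections with a parameter}

A \emph{connection} is a finite dimensional $\K((t))$-space $E$ with a compatible action of $\partial$, where $t'=0$. It is \emph{regular} if it has a $\partial$-stable $\K[[t]]$-lattice or, equivalently, if all orbits of $\partial$ are bounded. Linear maps commuting with $\partial$ are called \emph{horizontal}. A proof of the next lemma is included in Appendix \ref{app}.

\begin{lemma}\label{lem:tur}
For a suitable root $s$ of $t$ we have $E\otimes\K((s))=\bigoplus_\alpha E_\alpha$, where $\alpha\in s^{-1}\K[s^{-1}]$, and $E_\alpha$ is a subconnection which is regular for $\partial-\alpha$.
\end{lemma}

The $\alpha$ with $E_\alpha\neq0$ are the \emph{exponents} of $E$. For $\beta\neq\alpha$, the operator $\partial-\alpha$ is bijective on $E_\beta$, and it multiplies the norm defined by a $(\partial-\beta)$-stable lattice by $|\beta-\alpha|>1$. Hence $E_\alpha$ consists of the vectors with bounded $(\partial-\alpha)$-orbit. It follows that $E\mapsto E_\alpha$ is an exact functor, that the Galois group permutes the $E_\alpha$, and that exponents add under tensor products.

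In particular $E=E^\reg\oplus E^\irr$ over $\K((t))$, the summands corresponding to $\alpha=0$ and $\alpha\neq0$. On $E^\irr$ we have $\partial^{-n}\to0$, uniformly on bounded sets. Thus $E^\irr$ is a $\D$-module, and $E^\irr=\bigcup_{n\geq0}\partial^n\Lambda$ for every lattice $\Lambda$ of $E^\irr$.

\section{Spectral theory of a matrix pseudodifferential operator}\label{sec:3}

In this section $A$ is arbitrary. We put $t_c=z-c$ for $c\in\K$, and $t_\infty=z^{-1}$.

\subsection{Decomposition into blocks}

\begin{lemma}\label{lem:blocks}
There is a decomposition $V=\bigoplus_{c\in\K\cup\{\infty\}}V(c)$ into $Z$-stable $\D$-subspaces, with the following property. For a suitable basis of $V(c)$, every $f\in\K(z)$ regular at $c$ acts on $V(c)$ without raising the order, and $(f-f(c))^N$ lowers the order. The same holds for the dual decomposition of $W$.
\end{lemma}

\begin{proof}
Each standard basis vector $\epsilon_a$ satisfies a relation $\sum_kp_{ak}\epsilon_aA^k=0$ with $p_{ak}\in\mc O$, not all of negative order. For all but finitely many $\gamma\in\F$, the elements $\sum_kp_{ak}\gamma^k$ are units of $\mc O$ and $C=(A-\gamma)^{-1}$ exists. Rewriting the relations in terms of $C$, we see that the $\mc O$-module $\sum_{a,\,n\geq0}\mc O\epsilon_aC^n$ is finitely generated, hence free of rank $N$. In a basis of it, $C=C_0+O(\partial^{-1})$ with $C_0\in\Mat_N\K$.

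We may take $C_0$ block diagonal, with one block for each eigenvalue. Conjugation by $1+g\partial^{-n}$ changes $C$ by $[g,C_0]\partial^{-n}+O(\partial^{-n-1})$, so we can make $C$ block diagonal step by step. Let $V(c)$ be the summand where $C_0$ has eigenvalue $(c-\gamma)^{-1}$. A $\D$-linear map between different summands that commutes with $C$ is zero, as its leading coefficient shows. So each $V(c)$ is $Z$-stable.

On the graded pieces of the order filtration, $(z-\gamma)^{-1}$ acts as $C_0$. Hence a polynomial in $(z-\gamma)^{-1}$ which is non-zero at $c$ is bijective on $V(c)$ and preserves the order. The assertions follow.
\end{proof}

For $c\in\F$ the action of $t_c$ is $\D$-linear, and we split $V(c)$ further into the parts where $t_c$ is nilpotent and invertible. The non-zero summands $V_b$ so obtained are the \emph{blocks} of $A$, and $c$ is the \emph{point} of the block. The projectors $P_b$ are central in $Z$. We put $W_b=P_bW$. Every block is of exactly one of three kinds:
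\begin{itemize}
\item \emph{inert}, if in some $\D$-basis of $V_b$ the matrix of $A$ is triangular with diagonal entries in $\K$;
\item \emph{fixed}, if $c\in\F\cup\{\infty\}$ and $t_c$ is invertible on $V_b$;
\item \emph{moving}, if $c\in\K\setminus\F$ and the block is not inert.
\end{itemize}

An \emph{eigenvector} is a vector $v\neq0$ with $vA\in\K v$; in a subquotient of $V_b$ its eigenvalue must be $c$. Let $V_b^{(0)}=0$, and let $V_b^{(i+1)}/V_b^{(i)}$ be the $\D$-span of the eigenvectors in $V_b/V_b^{(i)}$. This filtration is $Z$-stable. The quotient $\bar V_b=V_b/\bigcup_iV_b^{(i)}$ has no eigenvectors, so it is torsion free over $\K[z]$. It is zero exactly for inert blocks, and it equals $V_b$ for fixed blocks.

\subsection{Fixed blocks and a trace formula}

Let $b$ be a fixed block with point $c$. Put $t=t_c$, and let $T=t_c(A)$ on this block. The elements of order $\leq0$ in $V_b$ form a complete $\K[[t]]$-module $L$, and $\dim_\K L/LT<\infty$ because $T$ is a $\D$-linear automorphism. So $V_b$ is a connection with lattice $L$, and its two topologies agree. No non-zero orbit of $\partial$ is bounded, so $V_b^\reg=0$. The horizontal endomorphisms of $V_b$ form the algebra $P_bZ$.

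The continuous $\K$-linear forms on $V_b$ are the maps $v\mapsto\Res(vw)$, with $w\in W_b$ uniquely determined. Hence the pairing
\begin{equation}\label{eq:pair}
\langle v,w\rangle=\sum_k\Res(vT^{-k-1}w)\,t^k
\end{equation}
identifies $W_b$ with the dual connection, compatibly with the action of $Z$.

\begin{proposition}\label{prop:trace}
Let the rows of the matrix $e$ form a $\K((t))$-basis of $V_b$, and let $G\in P_bZ$. Write $\partial e=U(t)e$ and $eG=G(t)e$. Then
\begin{equation}\label{eq:trace}
\Tr(G\,\dd T)=\tint\Res_t\tr\big(G(t)\,\dd U(t)\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:conj} we may assume $V=V_b$. Let $U=\sum_kU_kt^k$, and let the columns of $e^*$ form the dual basis. Then
\begin{equation}\label{eq:ee}
\partial e=\sum_kU_keT^k\,,\qquad e^*\partial=\sum_kT^ke^*U_k\,.
\end{equation}
Let $\chi_j$ be $1$ for $j\geq0$ and $0$ for $j<0$. We first show that the convergent series
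$$
\Theta=\sum_{j,k}(\chi_j-\chi_{j+k})\,T^{-j-1}e^*U_keT^{j+k}
$$
equals $1$. Let $\pi$ be the $\K$-linear projection $eT^j\mapsto\chi_jeT^j$ onto the lattice spanned by $e$. Since $v=\sum_j\Res(vT^{-j-1}e^*)eT^j$, the $\K$-linear map $\kappa=\partial\pi-\pi\partial$ is
$$
\kappa(v)=\sum_{j,k}(\chi_j-\chi_{j+k})\Res(vT^{-j-1}e^*)\,U_keT^{j+k}\,.
$$
Every $a\in\D$ equals $\sum_n\partial^{-n-1}\Res(\partial^na)$. Applying this to the entries of $vT^{-j-1}e^*$, we obtain a telescoping sum:
$$
v\Theta=\sum_{n\in\mathbb Z}\partial^{-n-1}\kappa(\partial^nv)
=\lim_{n\to\infty}\big(\partial^n\pi(\partial^{-n}v)-\partial^{-n}\pi(\partial^nv)\big)=v\,.
$$

Now apply $\dd$ to the first equation in \eqref{eq:ee}, multiply on the right by $Ge^*$, and take $\Tr$. The terms containing $\dd e$ cancel by the second equation. The terms containing $\dd U_k$ give the right side of \eqref{eq:trace}. Since
$$
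\dd(T^k)=-\sum_j(\chi_j-\chi_{j+k})\,T^{j+k}\,\dd T\,T^{-j-1}\,,
$$
the remaining terms give $-\Tr(\dd T\,G\Theta)=-\Tr(G\,\dd T)$.
\end{proof}

\subsection{The spectral module and degenerate operators}

Let $V^0=\{v\in V_+\mid vA\in V_+\}$. The \emph{spectral module} of $A$ is the $\K(z)[\partial]$-module
$$
M=\big(\K(z)\otimes_\K V_+\big)\big/\operatorname{span}_{\K(z)}\{1\otimes vA-z\otimes v\mid v\in V^0\}\,,
$$
where $z'=0$. In the same way we define $W^0$ and $\widetilde M$ from columns. Every differential operator in $Z$ acts on $M$ and on $\widetilde M$.

The $\K[\partial]$-module $V^0$ is free. It has rank $N$ exactly when $A$ is \emph{rational}, i.e., has entries in the skew field $\K(\partial)$. In that case $A=R_0^{-1}R_1$, where the rows of $R_0$ are a basis of $V^0$. Then $M$ is the module of the system $(R_1-zR_0)\psi=0$, and it is finite dimensional over $\K(z)$. If $A$ is not rational, then $M$ and $\widetilde M$ have positive rank over $\K(z)[\partial]$.

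The projection $V_+\to\bar V_b$ induces a horizontal map
$$
\rho_b:M\to\K(z)\otimes_{\K[z]}\bar V_b\supset\bar V_b\,.
$$
The image of $V_+$ spans $\bar V_b$ over $\D$. So $M\neq0$, and likewise $\widetilde M\neq0$, as soon as some block is not inert.

\begin{definition}\label{def:deg}
The operator $A$ is \emph{degenerate} if one of the following holds.
\begin{enumerate}[(D1)]
\item $A$ is conjugate in $\Mat_N\D$ to a triangular matrix with diagonal entries in $\K$. Equivalently, all blocks are inert.
\item $A$ is rational, and $M$ has a $\K(z)$-basis $e$ with $\partial e=(\varphi(z)+U_0(z))e$. Here $\varphi\in\K\otimes_\F\F(z)$, and $U_0$ is a block upper triangular matrix over $\K[z]$ whose diagonal blocks do not depend on $z$.
\end{enumerate}
\end{definition}

For rational $A$ and $c\in\F\cup\{\infty\}$, let $M_c$ be the connection $M\otimes_{\K(z)}\K((t_c))$.

\begin{lemma}\label{lem:phase}
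If there is a fixed block $b$ with point $c$, then $\rho_b$ induces an isomorphism $M_c^\irr\simeq V_b$. Otherwise $M_c^\irr=0$.
\end{lemma}

\begin{proof}
Since $M_c^\irr$ is a $\D$-module, the map $V_+\to M_c^\irr$ extends to a $\D$-linear map $\sigma:V\to M_c^\irr$. It is continuous and preserves boundedness. We have $\sigma(vA)=z\sigma(v)$ on $V^0$, which spans $V$ over $\D$, and hence everywhere.

On a block with a different point, $t_c^{-n}v$ is bounded, so $\sigma(v)=t_c^n\sigma(t_c^{-n}v)\to0$. Also $\sigma$ vanishes on a block where $t_c$ is nilpotent. As the image of $V_+$ spans $M_c^\irr$, this proves the second claim.

For the first, $\rho_b$ kills $M_c^\reg$ because $V_b^\reg=0$. The maps $\rho_b:M_c^\irr\to V_b$ and $\sigma:V_b\to M_c^\irr$ are linear over $\D$ and over $\K((t_c))$, and they are mutually inverse on the images of $V_+$. So they are mutually inverse.
\end{proof}

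\begin{lemma}\label{lem:nomove}
A degenerate operator has no moving blocks.
\end{lemma}

\begin{proof}
Assume (D2), and let $b$ have point $c\in\K\setminus\F$. Let $R$ be the local ring of $\K[z]$ at $c$. It contains $\F(z)$, so the $R$-span $\Lambda$ of the basis $e$ is $\partial$-stable. The $R$-module $\rho_b(\Lambda)\cap\bar V_b$ is finitely generated, hence bounded by Lemma \ref{lem:blocks}. Being $\partial$-stable, it is zero. Every non-zero element of $\rho_b(\Lambda)$ has a non-zero multiple in $\bar V_b$. Therefore $\rho_b=0$, and $b$ is inert.
\end{proof}

\section{The hierarchy associated to the centralizer}\label{sec:4}

We call $\tint h\in\K/\partial\K$ a \emph{spectral functional} if
\begin{equation}\label{eq:spec}
\tint\dd h=-\Tr(G\,\dd A)\quad\text{for some }G\in Z\,,
\end{equation}
and we then write $h=h_G$.

\begin{theorem}\label{thm:ham}
Let $A$ be of Adler type.
\begin{enumerate}[(a)]
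\item The functional $\tint h_G$ exists for every $G\in Z$ whose restriction to each moving block lies in $\F[A]$.
\item All spectral functionals are in involution, and $\{\tint h_G,A\}=[(AG)_+,A]$.
\item If $A$ is of bi-Adler type, they are in involution for both $\lambda$-brackets, and $\{\tint h_G,A\}_0=\{\tint h_{AG},A\}_1$ for $G$ as in (a).
\end{enumerate}
\end{theorem}

\begin{remark}
If $A$ is invertible and $B^k=A$, then $-\frac kn\Res\tr B^n$ satisfies \eqref{eq:spec} with $G=B^{n-k}$, for $n\neq0$. So the functionals of \cite{DSKV16a} are spectral.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
For (a), by \eqref{eq:conj} we can treat each block separately.

On an inert block with point $c$, choose a basis adapted to the filtration $V_b^{(i)}$. Then $A$ and $G$ are block triangular, the diagonal blocks of $A$ equal $c$, and those of $G$ commute with $c$. Either $\dd c=0$, or the diagonal blocks of $G$ have entries in $\K$. In both cases
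\begin{equation}\label{eq:inert}
\Tr(G\,\dd A)=0\,.
\end{equation}

On a moving block, $G=\frac{dg}{dz}(A)$ for some $g\in\F[z]$, and we take $h=-\Res\tr g(A)$.

On a fixed block, $\Tr(G\,\dd A)=\Tr(H\,\dd T)$, where $H=G$ if $c\neq\infty$ and $H=-GA^2$ if $c=\infty$. The characteristic polynomial of the horizontal endomorphism $H$ has coefficients in $\F((t))$. The coefficients of its monic divisors are algebraic over $\F((t))$, so they are constants too. By the rational canonical form, $H(t)$ has entries in $\F((t))$ in some basis. By \eqref{eq:trace} we can take $h=-\Res_t\tr(H(t)U(t))$ in this basis.

The formula in (b) follows from \eqref{eq:op} and \eqref{eq:grad} with $Y=-G$. For a second spectral functional it gives
$$
\{\tint h_G,\tint h_H\}=-\Tr\big(H[(AG)_+,A]\big)=0\,.
$$
For (c), the terms linear in $\epsilon$ in \eqref{eq:op} for $A+\epsilon$ are $[Y,A]_++[A,Y_+]$. Hence $\{\tint h_G,A\}_1=[G_+,A]$, and both claims follow.
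\end{proof}

\section{Linear relations among the Lax equations}\label{sec:5}

We single out a central subalgebra $\mc S=\bigoplus_b\mc S_b$ of $Z$. For an inert block let $\mc S_b=0$, and for a moving block let $\mc S_b=\F[A]P_b$. For a fixed block, let $\mc S_b$ consist of the endomorphisms of the connection $V_b$ which act on each $(V_b)_\alpha$ as multiplication by an element of $\F((s))$. By Galois descent, this $\mc S_b$ is a product of finite extensions of $\F((t))$, of total degree equal to the number of exponents of $V_b$.

Call $c\in\F\cup\{\infty\}$ \emph{full} if $A$ is rational, $M\neq0$ and $M_c^\reg=0$. By Lemma \ref{lem:phase}, $c$ is then the point of a fixed block $b$, and $M_c\simeq V_b$.

\begin{theorem}\label{thm:rel}
Let $A$ be of Adler type, with at least one block which is not inert. Suppose that $X\in\mc S$ and $[X_+,A]=0$. Then there is $f\in\F(z)$ such that:
\begin{enumerate}[(a)]
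\item $X_+-f$ is locally nilpotent on $M$;
\item every pole of $f$ is full; in particular $f$ is constant unless $A$ is rational;
\item $X-f(A)$ is topologically nilpotent on each fixed block, and it is zero on each moving block.
\end{enumerate}
\end{theorem}

The proof uses one arbitrary function $y$ and three lemmas. Let $\mc Y=\K[\partial]y$ be the free module of rank $1$, and let $\mc T=W\otimes_\K V$. The map
$$
\mc T\to\Mat_N\mc Y((\partial^{-1}))\,,\qquad w\otimes v\mapsto w\,y\,v\,,
$$
is injective. It suffices to check this for $N=1$. Write a non-zero tensor as $\sum_iw_i\otimes v_i$ with the $v_i$ of distinct orders $n_i$, and let $m_i=\ord w_i$. Replace $y^{(k)}$ by $\lambda^k$. The part of top total degree of the symbol of $w_iyv_i$ is a non-zero multiple of $(\mu+\lambda)^{m_i}\mu^{n_i}$, and these expressions are linearly independent.

We identify $\mc T$ with its image. Since $y'=\partial y-y\partial$, the subspace $\mc T_+=W_+\otimes V_+$ consists of all matrix differential operators with coefficients in $\mc Y$. Thus $\mc T=\mc T_+\oplus\mc T_-$, where $\mc T_-$ consists of the elements of negative order. Note that $w\otimes v\in\mc T_-$ when $\ord w+\ord v<0$.

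The action of $a\in\K$ and of $\partial$ on the tensor product $\mc T$ is given by the substitutions $y\mapsto ay$ and $y\mapsto-y'$. So it preserves $\mc T_\pm$, and we have a $\K[\partial]$-module
$$
\mc C=\mc T\big/\big([A,\mc T]+\mc T_-\big)\,.
$$

\begin{lemma}\label{lem:C}
\begin{enumerate}[(a)]
\item For a fixed block $b$, the map $W_b\otimes V_b\to\mc C$ factors through the connection $W_b\otimes_{\K((t))}V_b=\End V_b$. It kills a lattice and $(\End V_b)^\irr$.
\item For $X\in\mc S$, the image of $[X,\mc T]$ in $\mc C$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $fw\otimes v-w\otimes fv$ with $f\in\K((t))$. It lies in $[A,\mc T]$ if $f$ is a Laurent polynomial, and in $\mc T_-$ if $f$ is divisible by a high power of $t$. This gives the factorization. The kernel contains the tensor product of two small lattices and is $\partial$-stable, so it contains the irregular part.

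(b) Let $w\in W_b$ and $v\in V_{b'}$ with $b\neq b'$, and let $c,c'$ be the points of these blocks. If $c\neq c'$, then
$$
w\otimes v\equiv t_{c'}^{-n}w\otimes t_{c'}^nv\pmod{[A,\mc T]}\,.
$$
The first factor is bounded and the second tends to $0$, so the class of $w\otimes v$ in $\mc C$ is zero. If $c=c'$, then $t_c$ is nilpotent on one factor and invertible on the other, and the class is again zero.

It remains to consider $W_b\otimes V_b$. If $b$ is inert or moving, $X$ is a polynomial in $A$ on it, and the claim is clear. If $b$ is fixed, $X$ commutes with the regular part $\bigoplus_\alpha\End((V_b)_\alpha)$ of $\End V_b$. So the image of $\ad X$ lies in the irregular part, and we apply (a).
\end{proof}

The next lemma is the point where the Adler identity enters.

\begin{lemma}\label{lem:key}
Let $A$ be of Adler type, and let $Q\in Z$ be a differential operator. The $\K[\partial]$-linear map
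$$
\Phi_Q:\mc T\to\widetilde M\otimes_{\K(z)}M\,,\qquad\tau\mapsto\text{the class of }[Q,\tau_+]\,,
$$
factors through $\mc C$.
\end{lemma}

\begin{proof}
We must show that $\Phi_Q[A,Y]=0$ for $Y\in\mc T$. Let $p=(YA)_+$ and $q=(AY)_+$, so that $\delta_YA=Ap-qA$ and $q-p=[A,Y]_+$. Applying $\delta_Y$ to $[A,Q]=0$ gives
$$
A\tilde p=\tilde qA\,,\qquad\text{where}\quad\tilde p=[p,Q]+\delta_YQ\,,\quad\tilde q=[q,Q]+\delta_YQ\,.
$$
Both $\tilde p$ and $\tilde q$ lie in $W_+\otimes V_+$, because $\delta_YQ$ is a differential operator. Hence $A\tilde p=\tilde qA\in W_+\otimes V$. Writing $\tilde p$ with linearly independent right factors, we see that $\tilde p\in W^0\otimes V_+$. In the same way $\tilde q\in W_+\otimes V^0$.

In $\widetilde M\otimes M$ we therefore have $z\tilde p=A\tilde p=\tilde qA=z\tilde q$. So $\tilde p-\tilde q=[Q,[A,Y]_+]$ has class zero.
\end{proof}

\begin{lemma}\label{lem:eig}
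Suppose that some block is not inert. Let $Q\in Z$ be a differential operator, and let $f\in\K(z)$ be such that $Q-f$ is locally nilpotent on $M$. Then $f\in\F(z)$, and every pole of $f$ is full.
\end{lemma}

\begin{proof}
Suppose first that $f\in\K\setminus\F$, and let $b$ be a block which is not inert. Using $\rho_b$, we see that the $\K$-space $\{v\in\bar V_b\mid vQ=fv\}$ is non-zero. Choose in it a maximal $\D$-independent subset. The coordinates of any other element commute with $f$, so they lie in $\K$. Thus the space is finite dimensional. It is $A$-stable, so $\bar V_b$ has an eigenvector, a contradiction.

Now let $f\notin\K$. The $\K[Q]$-module $V_+$ has finite rank. Indeed, if $v_1,\dots,v_r$ are independent over $\K[Q]$, the $rn$ vectors $v_iQ^j$, $0\leq j<n$, lie in a $\K$-space of dimension $Nn\ord Q+O(1)$. Take $r$ maximal. By local nilpotence, $M_1=\sum_i\K(z)[Q]v_i\subset M$ is finite dimensional. Each element of $V_+$ is sent into $M_1$ by some non-zero $p(Q)\in\K[Q]$, and $p(Q)$ is injective on $M/M_1$ because $p(f)\neq0$. Hence $M=M_1$, and $A$ is rational. The trace of the horizontal endomorphism $Q$ of $M$ is constant, so $f\in\F(z)$.

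Let $c$ be a pole of $f$. The image of $V_+$ in $M_c^\reg$ is bounded, since it is finitely generated over $\K[\partial]$, and it is $Q$-stable. But the only eigenvalue of $Q$ has a pole, so $Q$ has no bounded non-zero orbit in $M_c$. Hence this image is zero, and $M_c^\reg=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Put $Q=X_+$. Then $Q$ and $X_-$ lie in $Z$, so they commute with $X$. For $\tau\in\mc T_+$ we get
$$
(\ad Q)^k\tau\equiv(-\ad X_-)^k\tau\pmod{[X,\mc T]}\,.
$$
For large $k$ the right side lies in $\mc T_-$. By Lemma \ref{lem:C}(b), the element $(\ad Q)^k\tau$ of $\mc T_+$ is then zero in $\mc C$. By Lemma \ref{lem:key}, $(\ad Q)^{k+1}\tau$ is zero in $\widetilde M\otimes M$. Thus $Q\otimes1-1\otimes Q$ is locally nilpotent on $\widetilde M\otimes M$.

Take non-zero $w\in\widetilde M$ and $v\in M$, and let $(p)$ and $(q)$ be their annihilators in $\K(z)[x]$, where $x$ acts as $Q$. Then $x_1-x_2$ is nilpotent in $\K(z)[x_1,x_2]/(p(x_1),q(x_2))$. So $p$ and $q$ are non-zero, and every root of $p$ equals every root of $q$. The common root $f$ lies in $\K(z)$ and does not depend on $v$. This proves (a), and Lemma \ref{lem:eig} gives $f\in\F(z)$ and (b).

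On a fixed or moving block, $f(A)$ is a well defined $\D$-linear map. By (a), $Q-f(A)$ is nilpotent on $\bar V_b$, since the image of $V_+$ spans $\bar V_b$ over $\D$. Hence $X-f(A)=X_-+(Q-f(A))$ is topologically nilpotent on $\bar V_b$. This is (c) for fixed blocks.

On a moving block $X=g(A)$ with $g\in\F[z]$. If $g\neq f$, then $(g-f)^{-1}$ is regular at the non-constant point of the block, so its powers are bounded there. This contradicts topological nilpotence.
\end{proof}

\section{The integrability criterion}\label{sec:6}

\begin{theorem}\label{thm:main}
For a square matrix pseudodifferential operator $A$ of Adler type, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is not degenerate;
\item the right sides $[(AG)_+,A]$ of the Hamiltonian equations of the functionals $\tint h_G$, $G\in\mc S$, span an infinite dimensional space;
\item the space $\{[(AG)_+,A]\mid G\in Z\}$ is infinite dimensional;
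\item the space $\{\Tr(G\,\dd A)\mid G\in Z\}$ is infinite dimensional.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thm:ham}, a non-degenerate operator of Adler type therefore defines an integrable Hamiltonian hierarchy, which is bi-Hamiltonian in the bi-Adler case. For a degenerate operator, all spectral functionals together span a finite dimensional space, modulo those with $\tint\dd h=0$. No choice of roots can change this. In the scheme of \cite[Sec.~6.3]{DSKV16a}, the theorem is to be applied to the quasideterminant $|A|_{IJ}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (iii). Also (iii) implies (iv), because $[(AG)_+,A]=-\delta_GA$ is a linear function of $\Tr(G\,\dd A)$.

\smallskip
\emph{(iv) implies (i).} Let $A$ be degenerate. By Lemma \ref{lem:nomove} and \eqref{eq:inert}, we need only consider a fixed block $b$, with point $c$, in case (D2). The connection $M_c$ has a single exponent, namely the polar part of $\varphi$ at $c$. So $M_c\simeq V_b$ by Lemma \ref{lem:phase}, and we use the basis $e$ from (D2) in Proposition \ref{prop:trace}. The Laurent coefficients of $U=\varphi+U_0$ at $c$ lie in a finite dimensional $\F$-space.

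An element $G\in P_bZ$ satisfies $G(t)'=[U_0,G(t)]$. If $U_{ij}$ are the blocks of $U_0$, this reads
$$
G_{ij}'-U_{ii}G_{ij}+G_{ij}U_{jj}=\sum_{k>i}U_{ik}G_{kj}-\sum_{k<j}G_{ik}U_{kj}\,.
$$
The differential operator on the left does not involve $t$, and its kernel on matrices over $\K$ is finite dimensional over $\F$. By induction on $j-i$, all Laurent coefficients of all the $G(t)$ lie in one finite dimensional $\F$-space. By \eqref{eq:trace}, (iv) fails.

\smallskip
\emph{(i) implies (ii).} Suppose that (ii) and (D1) fail. We prove (D2). Since $A\mc S$ has finite codimension in $\mc S$, so does
$$
\mc S^0=\{X\in\mc S\mid[X_+,A]=0\}\,.
$$

\emph{Step 1: there are no moving blocks.} Otherwise $\mc S^0$ contains some $X=g(A)P_b$ with $b$ moving and $g$ a non-constant polynomial. In Theorem \ref{thm:rel} we have $f=g$, so $\infty$ is full. On the fixed block at $\infty$ we have $X=0$, so $g(A)$ is topologically nilpotent there. This is absurd.

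\emph{Step 2: each fixed block $b$ has a single exponent.} The topologically nilpotent elements of $\mc S_b$ form a finitely generated $\F[[t]]$-module $\mathfrak m$. By Theorem \ref{thm:rel}(c), $\mc S^0\cap\mc S_b\subset\F((t))+\mathfrak m$. This has finite codimension in $\mc S_b$ only if $\mc S_b=\F((t))$. So there is a single exponent $\varphi_b$. It is Galois invariant, hence lies in $t_c^{-1}\K[t_c^{-1}]$. Put $\varphi=\sum_b\varphi_b\in\K\otimes\F(z)$.

\emph{Step 3: lattices at the constant points.} Choose $X\in\mc S^0$ whose component in each fixed block is a Laurent series with a pole. The corresponding $f$ has a pole at the point of each fixed block. So $A$ is rational and all these points are full. By Lemma \ref{lem:phase}, $M_c$ is regular for $\partial-\varphi$ at every $c\in\F\cup\{\infty\}$.

\emph{Step 4: lattices at the other points.} Let $Q=X_+=X-X_-$. Write $v=v^1+v^2$ for the components of $v\in V$ in the sum of the fixed blocks and in the sum of the inert blocks. On the first summand $Q^{-1}$ exists and is topologically nilpotent. On the second, $Q=-X_-$ is topologically nilpotent. Replacing $Q$ and $f$ by a power, we may assume that both maps lower the order.

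Put $|v|=\max(\ord v^1,\ord v^2)$. Choose $r$ larger than $|u|$ and $|uQ^2|$ for all rows $u$ of negative order. Let $v\in V_+$ with $|v|\geq r$. Write $v^1Q^{-1}=v_1+u$, with $v_1\in V_+$ and $\ord u<0$, and put
$$
v_2=(v-v_1Q)Q=v^2Q+uQ^2\in V_+\,.
$$
Then $|v_1|,|v_2|<|v|$. On $M$ the operator $Q$ is invertible, and there $v=v_1Q+v_2Q^{-1}$. By induction, the image of $V_+$ in $M$ lies in the $\K[Q^{\pm1}]$-module generated by the finite dimensional space $\{v\in V_+\mid|v|<r\}$.

Let $\Sigma\subset\F\cup\{\infty\}$ be the set of zeros and poles of $f$. Let $R$ be the ring of regular functions on $\mathbb P^1_\K\setminus\Sigma$; it contains $\varphi$. As $Q-f$ is nilpotent on $M$, the operators $Q^{\pm1}$ are integral over $R$. Hence the $R$-span of the image of $V_+$ is finitely generated. It spans $M$ and is stable under $\partial-\varphi$.

\emph{Step 5: conclusion.} The module of Step 4, together with stable lattices in $M_c$ for $c\in\Sigma$, defines a vector bundle on $\mathbb P^1_\K$ with generic fibre $M$. Its local sections are preserved by $\partial-\varphi$. By the Birkhoff--Grothendieck theorem it is a sum of line bundles. So it has a basis $(e_i)$ over $\K[z]$ such that $(z^{n_i}e_i)$ is a basis at $\infty$, with $n_1\leq n_2\leq\cdots$. The $(i,j)$ entry of the matrix of $\partial-\varphi$ is then a polynomial in $z$ of degree at most $n_j-n_i$. This is (D2).
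\end{proof}

\section{Examples: invertible leading coefficient, and scalar operators}\label{sec:7}

\subsection{Operators with invertible leading coefficient}

Let $A$ have order $m\geq1$ and invertible leading coefficient. Then $V$ is a single fixed block, with point $\infty$ and dimension $mN$ over $\K((z^{-1}))$.

\begin{theorem}\label{thm:ell}
Let $A$ be of Adler type, of order $m\geq1$, with invertible leading coefficient. If $A=a\partial+q$ with $a\in\K$ and $q\in\Mat_N\K$, then $A$ is degenerate. In every other case:
\begin{enumerate}[(a)]
\item $A$ is not degenerate.
\item The differential operators commuting with $A$ form the algebra $\F[A]$ if $A$ is a differential operator, and $\F$ if it is not. Hence, for $X\in Z$, equation \eqref{eq:lax} is trivial if and only if $X_+$ lies in this algebra.
\item If $B^k=A$ with $k\geq1$, the operators $[(B^n)_+,A]$, $n\geq1$, are linearly independent, the multiples $n$ of $k$ being omitted when $A$ is a differential operator.
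\end{enumerate}
\end{theorem}

We need a lemma which does not use the Adler identity.

\begin{lemma}\label{lem:count}
Let $A$ be rational, of order $m\geq1$, with invertible leading coefficient. If $M_\infty^\reg=0$, then $A$ is a differential operator. If $M_\infty$ has a single exponent, then $A$ is a differential operator of order $1$.
\end{lemma}

\begin{proof}
Multiplication by $A-z$ raises the order by exactly $m$. Counting the elements of bounded order, we find $\dim M=mN+\dim_\K V_+/V^0$. By Lemma \ref{lem:phase}, $\dim M_\infty^\irr=mN$. So $M_\infty^\reg=0$ forces $V^0=V_+$.

Since $\partial^m$ and $z$ raise the order in $V$ by the same amount, every exponent of $V$ has degree $1/m$ in $z$. A single exponent is Galois invariant, so it has integer degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
The first assertion is clear from (D2). For (a) it suffices to prove the following claim: \emph{if $A$ is rational and $M_\infty$ has a single exponent, then $A$ is a first order differential operator with scalar leading coefficient.}

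By Lemma \ref{lem:count}, $A=a(\partial+q)$ with $a,q\in\Mat_N\K$. The matrix of $\partial$ on $M$ is $za^{-1}-q$, and the exponent must be $\frac zN\tr a^{-1}$. So the connection with matrix $zJ-q$ is regular, where $J$ is the traceless part of $a^{-1}$. Equivalently, the matrices
$$
u_0=1\,,\qquad u_{n+1}=u_n'+u_n(zJ-q)\,,
$$
have bounded degree in $z$. In particular $J$ is nilpotent. We must show that $J=0$.

Let $y$ be a matrix of free generators of a $\K[\partial]$-module, and let $Y=\partial^{-1}ya^{-1}$. Then \eqref{eq:op} gives
$$
\delta_Ya=0\,,\qquad\delta_Yq=y'+[q,y]\,.
$$
It follows that the entries of $q$ are differentially independent over the differential field $\ker\delta_Y$. Indeed, apply $\delta_Y$ to a relation of least degree; the coefficients of the highest derivatives of $y$ give a relation of smaller degree.

The entries of $J$ lie in $\ker\delta_Y$. So the bound on the degrees of the $u_n$ holds identically in $q$, and the connection $zJ-\tilde q$ is regular for every $\tilde q\in\Mat_N\K$. Choose a basis over $\K$ in which $J$ has Jordan form $J_0$, and choose $\tilde q$ so that the matrix of the connection in this basis is $zJ_0+J_0^t$. The powers of this constant matrix have bounded degree, so its eigenvalues have no pole at $\infty$. Since $\tr(zJ_0+J_0^t)^2=2z\operatorname{rank}J_0$, we get $J_0=0$. This proves the claim.

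For (b), let $Q\in Z$ be a differential operator. By Lemma \ref{lem:C}(a), $\mc C$ is a quotient of $(\End V)^\reg/\Lambda$ for some $\partial$-stable lattice $\Lambda$. So $\mc C$ is a union of finite dimensional $\partial$-stable $\K$-subspaces. By Lemma \ref{lem:key}, the image of
$$
\Delta=Q\otimes1-1\otimes Q
$$
on $\widetilde M\otimes M$ is spanned over $\K(z)$ by such subspaces. We show that $Q$ is a scalar on $M$.

Suppose that $A$ is not rational. The quotient $\widetilde M_1$ of $\widetilde M$ by its $\K(z)[\partial]$-torsion is non-zero and free. Filtering it by order, we see that $\widetilde M_1\otimes M$ has no non-zero finite dimensional $\partial$-stable subspace. So $\Delta=0$ on $\widetilde M_1\otimes M$, which forces $Q$ to be a scalar on $M$.

Suppose that $A$ is rational. By the column version of Lemma \ref{lem:phase}, $\widetilde M_\infty$ maps onto $W$. So the image of $\Delta$ on $W\otimes M_\infty$ is regular. Fix an exponent $\alpha$ of $V$. Then $\Delta$ vanishes on $W_{-\alpha}\otimes(M_\infty)_\beta$ for every exponent $\beta\neq\alpha$ of $M_\infty$, and such $\beta$ exist by the claim. Hence $Q$ acts by one and the same scalar on $W_{-\alpha}$ and on all these $(M_\infty)_\beta$. By \eqref{eq:pair}, $W_{-\alpha}$ is dual to $V_\alpha\simeq(M_\infty)_\alpha$. So $Q$ acts by that scalar on all of $M_\infty$, and it is a scalar on $M$.

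Let $f\in\K(z)$ be this scalar. By Lemma \ref{lem:eig}, $f\in\F[z]$, and $f$ is constant unless $\infty$ is full. In that case $A$ is a differential operator, by Lemma \ref{lem:count}. Applying $\rho_b:M\to V$ gives $Q=f(A)$, which proves (b).

For (c), a linear relation gives a non-zero polynomial $p$, involving only the allowed powers, with $[p(B)_+,A]=0$. By (b), $p(B)-f(B^k)$ has negative order for some $f\in\F[z]$, which is constant unless $A$ is differential. This is a non-zero polynomial in $B$. Since $B^{-1}$ is topologically nilpotent, it has an inverse with bounded powers. So it cannot have negative order.
\end{proof}

\begin{example}
Let $\partial+q$ be the Adler type operator of the affine PVA of $\mathfrak{gl}_N$, and let $S\in\Mat_N\F$ be invertible. Then $A=S^{-1}(\partial+q)$ is of Adler type \cite[Prop.~3.7(d)]{DSKV16a}. All its integer powers give trivial equations, cf.\ \cite[Sec.~7]{DSKV16a}. Nevertheless, by Theorems \ref{thm:main} and \ref{thm:ell}, $A$ defines an integrable hierarchy exactly when $S$ is not scalar. For semisimple $S$ this is the well known homogeneous Drinfeld--Sokolov hierarchy.
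\end{example}

\subsection{Scalar operators}

\begin{corollary}\label{cor:scalar}
A scalar operator $A$ of Adler type is degenerate if and only if $A\in\K$, or one of the operators $A$ and $(A-c)^{-1}$, $c\in\F$, is a differential operator of order $1$.
\end{corollary}

\begin{proof}
If $A\in\K$, then (D1) holds. Let $A\notin\K$.

Suppose that $A=c+a\partial^{-k}+\cdots$ with $c\in\K\setminus\F$, $a\neq0$ and $k\geq1$. Then
$$
[(A^n)_+,A]=[c^n,A]=knc^{n-1}c'a\,\partial^{-k-1}+\cdots\,.
$$
These operators are linearly independent for $n\geq1$, so $A$ is not degenerate by Theorem \ref{thm:main}. Such an $A$ is not in the list.

Otherwise $L=A$, or $L=(A-c)^{-1}$ for some $c\in\F$, has positive order. Then $V$ is a fixed block, so (D1) fails. In the second case, the spectral modules of $A$ and $L$ are identified by the substitution $z\mapsto(z-c)^{-1}$, since the space $V^0$ of $L$ is $V^0(A-c)$. If (D2) holds, Lemma \ref{lem:count} shows that $L$ is a differential operator of order $1$. Conversely, if $L=a\partial+q$, then $M$ has dimension $1$, and (D2) holds with $\varphi=a^{-1}(t^{-1}-q)$, where $t$ is the local parameter at the point of the block.
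\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:tur}}\label{app}

This is the classical argument, carried out over an abstract differential field. We use induction on $n=\dim E$. We are free to replace $t$ by a root of $t$, and $\partial$ by $\partial-\alpha$.

Let $U$ be the matrix of $\partial$ in some basis. A change of basis alters $\tr U$ by a logarithmic derivative, which has no pole. So we may assume that $\tr U\in\K[[t]]$ in every basis.

Since the derivation is non-zero, $E$ has a cyclic vector $v$, say $\partial^nv=\sum_{i<n}a_i\partial^iv$. If no $a_i$ has a pole, then $E$ is regular. Otherwise, after extracting a root of $t$, the number
$$
k=\max_i\frac{-\operatorname{val}a_i}{n-i}
$$
is a positive integer. In the basis $t^{ki}\partial^iv$, $0\leq i<n$, we have $U=t^{-k}(U_0+O(t))$, where $U_0$ is a companion matrix which is not nilpotent. Since $\tr U_0=0$, it has at least two distinct eigenvalues.

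After a change of basis over $\K$, the matrix $U_0$ consists of two diagonal blocks without common eigenvalue. The change of basis $1+t^jg$ alters $t^kU$ by $t^j[g,U_0]+O(t^{j+1})$. So the off-diagonal blocks of $U$ can be removed one order at a time. Hence $E$ is a direct sum of two connections of smaller dimension, and the induction is complete.\qed

\end{document}
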